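# Fixed points of finite automorphism groups in the moduli space of semistable bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group $\Gamma$ of automorphisms of a smooth complex projective curve $X$ acts on the moduli spaces of semistable vector bundles on $X$. For every $\Gamma$ and every rank we determine the irreducible components of the fixed variety, including those without stable points. Their normalisations are finite quotients of products of moduli spaces of parabolic bundles on the curves $X/H$, $H\subseteq\Gamma$. For cyclic $\Gamma$ we decide which components are normal. We also describe the components and their normalisations for principal bundles with any connected reductive structure group.

**Contents.** 1. Introduction. 2. Projectively equivariant bundles. 3. The components of the fixed variety. 4. Geometric invariant theory and principal bundles. 5. Normality of the components. 6. The hyperelliptic involution in higher rank. References.

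## 1. Introduction

Let $X$ be a smooth connected complex projective curve and $\Gamma$ a finite group of automorphisms of $X$. Write $\pi:X\to Y=X/\Gamma$ for the quotient map and $g_Y$ for the genus of $Y$. The genus and the ramification are arbitrary unless we say otherwise.

The group acts on the moduli space $M=M(r,d)$ of semistable bundles of rank $r$ and degree $d$. If $\Lambda$ is an invariant line bundle of degree $d$, it also acts on the subvariety $M_\Lambda$ of bundles with determinant $\Lambda$. We denote the fixed varieties, with their reduced structure, by $|M|$ and $|M_\Lambda|$.

Andersen and Grove [4, Theorems 3.4 and 4.3] described $|M_\Lambda|$ for $r=2$ and cyclic $\Gamma$. They cover it by moduli spaces of parabolic bundles on $Y$, and normalise its components by quotients of these spaces by a group of order at most two. We remove both restrictions, and we also determine which parabolic moduli spaces give components.

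For a general group, a fixed point need not carry an action of $\Gamma$, even a projective one. We therefore work with all pairs $(H,c)$, where $H\subseteq\Gamma$ and $c\in H^2(H,\mathbb C^*)$. Bundles with a projective $H$-action of class $c$ correspond to parabolic bundles on $X/H$. Summing their $\Gamma$-translates gives fixed points, and every fixed point is a direct sum of such bundles.

The main result, Theorem 3.3, lists the components of $|M|$ by a finite numerical condition and gives their normalisations. Proposition 3.6 does the same for $|M_\Lambda|$. When $g_Y\ge2$, the normalisation of the union of the fixed varieties of a given slope is
$$\prod_{(H,c)}P(H,c)\big/W(H,c).$$
The product runs over the conjugacy classes of pairs for which $c$ extends to no larger subgroup. The space $P(H,c)$ is a disjoint union of parabolic moduli spaces on $X/H$, and $W(H,c)$ is an explicit finite group. It follows, still for $g_Y\ge2$, that stable bundles are dense in all the fixed varieties if and only if $\Gamma$ has no subgroup $(\mathbb Z/p)^2$.

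Theorem 4.3 extends the description to principal $G$-bundles. For $g_Y\ge2$ its criterion is purely group theoretic. Outside type A, even an involution produces components whose general point has non-central automorphisms (Corollary 4.4).

For cyclic $\Gamma$, we prove in every rank that a component is normal exactly when its normalisation morphism is injective (Theorem 5.2). In rank two this is asserted without proof in [4, Remark 4.4]. We show that it fails for $(\mathbb Z/2)^2$. As an example with $g_Y=0$, we list the components for the hyperelliptic involution in degree zero and every rank.

Later work has largely concerned the stable locus. Schaffhauser [20] treats stable vector bundles for finite groups. García-Prada and Wilkin [11] and Barajas, Basu and García-Prada [5] treat $G$-Higgs bundles. In [5, Theorem A], the images of the moduli spaces of twisted $\Gamma$-equivariant bundles are shown to lie in the fixed variety and to contain its stable and simple points. Our results describe the remaining points, which can fill entire components outside these images. Invariant bundles of a fixed local type are studied in [22] and [18]. Andersen [3] relates the fixed points of one automorphism to flat connections on its mapping torus. Our tools are Clifford theory, the quiver invariants of Le Bruyn and Procesi [13], and Luna's theorems [14], [15]. The method of normalising a stratum by a quotient of a fixed point set comes from [15] and [16].

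Two limitations remain. For $g_Y\le1$ our list takes as input the types for which stable objects exist, a problem studied on $\mathbb P^1$ in [6] and solved here only in the hyperelliptic case. For non-cyclic groups we give no criterion for normality.

## 2. Projectively equivariant bundles

Fix the slope $\mu=d/r$, and write $\gamma E=(\gamma^{-1})^*E$.

**Definition 2.1.** A *pair* $(H,c)$ consists of a subgroup $H\subseteq\Gamma$ and a class $c\in H^2(H,\mathbb C^*)$, for which we fix a central extension $H_c$ of $H$ by $\mathbb C^*$. An *$(H,c)$-bundle* is a semistable bundle of slope $\mu$ on $X$ with an action of $H_c$ covering that of $H$, in which $\mathbb C^*$ acts by scalar multiplication.

Pairs are partially ordered by restriction, and $\Gamma$ acts on them by conjugation. The $(H,c)$-bundles form an abelian category of finite length. We call its simple objects *irreducible* and their direct sums *semisimple*. The word *stable* always refers to the underlying bundle.

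A stable bundle $S$ determines a pair $(\Gamma_S,c_S)$. Here $\Gamma_S$ is the stabiliser of its isomorphism class, and $c_S$ is the class of the group of all automorphisms of $S$ covering elements of $\Gamma_S$.

The following lemma is known; see [10].

**Lemma 2.2.** *For every pair there is a line bundle $L_c$, of some degree, with an action of $H_c$ as in Definition 2.1.*

*Proof.* By Tsen's theorem $H^2(H,\mathbb C(X)^*)=0$. Hence $H_c$ acts semilinearly on $\mathbb C(X)$, with $\mathbb C^*$ acting by scalars. The sum of the translates of $\mathcal O_X$ in the constant sheaf $\mathbb C(X)$ is an invariant invertible sheaf. ∎

Let $Y_H=X/H$, of genus $g_H\ge g_Y$, and let $n_y$ be the ramification index over $y\in Y_H$. The invariant direct image $U\mapsto\bar U$ identifies $H$-equivariant bundles on $X$ with parabolic bundles on $Y_H$ whose weights at $y$ have the form $a/n_y$, $0\le a<n_y$ ([17], [7]). The multiplicity of $a/n_y$ is that of the $a$-th power of the tangent character in a fibre of $U$ over $y$. This equivalence holds in families and preserves semistability, and $\deg U=|H|\operatorname{pardeg}\bar U$.

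After tensoring with $L_c^{-1}$, an $(H,c)$-bundle $F$ thus becomes a semistable parabolic bundle $\bar F$ on $Y_H$ of parabolic slope $(\mu-\deg L_c)/|H|$. Irreducible bundles correspond to parabolically stable ones. A *type* $t$ for $(H,c)$ is a choice of rank, degree and weight multiplicities giving this parabolic slope. Every pair has types, and only finitely many of each rank.

Let $P_t$ be the parabolic moduli space of type $t$ ([17], [21], [8]). Its points are the semisimple $(H,c)$-bundles of that type. In every genus it is empty or an irreducible normal projective variety, since the stack of parabolic bundles is a bundle of flag varieties over the smooth irreducible stack of bundles of given rank and degree. If $g_H\ge2$, it contains irreducible bundles.

Let $\operatorname{wt}(U)\ge0$ be the sum of all weights of $\bar U$, with multiplicity. For $U$ of degree zero, Riemann–Roch on $Y_H$ gives
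$$h^1(U)^H-h^0(U)^H=(g_H-1)\operatorname{rk}U+\operatorname{wt}(U)\ \ge\ (g_Y-1)\operatorname{rk}U. \tag{2.3}$$
Here $h^i(U)^H=\dim H^i(X,U)^H$. For $(H,c)$-bundles $F,F'$, the bundle $U=\mathcal Hom(F,F')$ is $H$-equivariant of degree zero. We put
$$\langle F,F'\rangle=h^0(U)^H-h^1(U)^H,\qquad e(F)=1-\langle F,F\rangle. \tag{2.4}$$
These numbers depend only on the types.

Let $F=\bigoplus_vF_v^{\alpha_v}$, with the $F_v$ irreducible and distinct. Its *local quiver* $Q$ has $\dim\operatorname{Ext}^1(F_v,F_{v'})^H$ arrows from $v$ to $v'$. This number is $-\langle F_v,F_{v'}\rangle$ for $v\ne v'$, and $e(F_v)$ for $v=v'$. By Luna's slice theorem (see (4.2)), the germ of $P_t$ at $F$ is that of $\operatorname{Rep}(Q,\alpha)/\!/\mathrm{GL}_\alpha$ at $0$, and irreducible bundles correspond to simple representations. The invariant ring is generated by traces along closed paths [13, Theorem 1]. In particular, $\dim P_t=e(F)$ if $F$ is irreducible.

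For an $(H,c)$-bundle $F$ and a stable bundle $S$, put
$$O_H(F)=\bigoplus_{\gamma\in\Gamma/H}\gamma F,\qquad O(S)=O_{\Gamma_S}(S),\qquad e_0(S)=h^1(\mathcal End\,S)^{\Gamma_S}.$$

**Lemma 2.5.** *The irreducible $(H,c)$-bundles are the bundles*
$$F=\operatorname{Ind}_I^H(S\otimes V),$$
*where $S$ is stable of slope $\mu$, $I=H\cap\Gamma_S$, and $V$ is an irreducible projective representation of $I$ of class $c|_I-c_S|_I$. The data $(S,V)$ are unique up to the action of $H$, and*
$$O_H(F)\cong O(S)^{m},\qquad m=[\Gamma_S:I]\dim V.$$
*Moreover $e(F)\ge e_0(S)$. If $g_Y\ge2$, equality holds only when $H=\Gamma_S$ and $\dim V=1$.*

We say that $F$ *lies over* $O(S)$.

*Proof.* Let $F$ be irreducible. The socle of its underlying bundle is invariant, so $F$ is polystable, and $H$ permutes its isotypic components transitively. The $S$-isotypic component is $S\otimes V$ with $V=\operatorname{Hom}(S,F)$, and its stabiliser is $I$. In any bundle $\operatorname{Ind}_I^H(S\otimes V)$, invariant subbundles of slope $\mu$ correspond to invariant subspaces of $V$. This proves the classification, and $m$ is found by comparing ranks.

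There are equivariant splittings
$$\mathcal End\,F=\operatorname{Ind}_I^H\mathcal End\,S\oplus U,\qquad \operatorname{Ind}_I^{\Gamma_S}\mathcal End\,S=\mathcal End\,S\oplus U',$$
with $U$ and $U'$ of degree zero. Frobenius reciprocity gives
$$e(F)=e_0(S)+h^1(U)^H+h^1(U')^{\Gamma_S}.$$
If $g_Y\ge2$, then by (2.3) the last two terms vanish only when $U=U'=0$. This means $H=I=\Gamma_S$ and $\dim V=1$. ∎

**Definition 2.6.** Let $P_t^\circ\subseteq P_t$ be the open set of stable bundles $S$ with $\Gamma_S=H$. The type $t$ is *primitive* if $P_t^\circ\ne\emptyset$.

**Lemma 2.7.** *If $g_Y\ge2$, every type is primitive.*

*Proof.* The irreducible bundles in $P_t\setminus P_t^\circ$ lie in finitely many families $S\mapsto\operatorname{Ind}_I^H(S\otimes V)$. Each has dimension $e_0(S)$, which is less than $\dim P_t$ by Lemma 2.5. ∎

Consider the group of all $(\gamma,\varphi)$, where $\gamma\in\Gamma$ normalises $H$ and $\varphi$ is an automorphism of $H_c$ that fixes $\mathbb C^*$ pointwise and covers conjugation by $\gamma$. Let $W(H,c)$ be its quotient by the inner elements coming from $H$. It is an extension of $N_\Gamma(H,c)/H$ by the character group $\hat H$, and hence finite.

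This group acts on $\coprod_tP_t$ by $F\mapsto\gamma F$, with the action of $H_c$ transported by $\varphi$. The subgroup $\hat H$ acts by twisting with characters. Let $W_t$ be the stabiliser of $t$. Choose one pair in each conjugacy class and one primitive type in each $W(H,c)$-orbit, and call the resulting set of types $\mathcal T$.

**Lemma 2.8.** *For $S$ stable of slope $\mu$, there is exactly one $t\in\mathcal T$ such that $O(S)\cong O_H(F)$ for some $F\in P_t^\circ$. This $F$ is unique up to $W_t$.*

*Proof.* Some translate of $S$ has one of the chosen pairs, and so can be made into a point of some $P_t^\circ$. Suppose $F$ and $F'$ are two such points. They have the same pair, and $F'\cong\gamma F$ as bundles for some $\gamma$ normalising $H$. For each of them, $H_c$ is the full group of automorphisms covering elements of $H$. The isomorphism therefore induces a $\varphi$ such that $(\gamma,\varphi)$ takes $F$ to $F'$. ∎

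## 3. The components of the fixed variety

A polystable bundle represents a point of $|M|$ exactly when it has the form
$$E=\bigoplus_jO(S_j)^{m_j},$$
with the $S_j$ stable and the $O(S_j)$ distinct. By Lemma 2.8 we may take $S_j\in P^\circ_{t_j}$ with $t_j\in\mathcal T$. Let $(H_j,c_j)$ be the pair of $t_j$.

The unordered list $\lambda=\{(t_j,m_j)\}$ is the *label* of $E$. A list occurs as a label if and only if $\sum m_j[\Gamma:H_j]\operatorname{rk}t_j=r$ and no type with $\dim P_t=0$ is repeated. There are finitely many labels.

Put $P_\lambda=\prod_jP_{t_j}$. Let $W_\lambda$ be generated by $\prod_jW_{t_j}$ and the permutations of factors with equal $(t_j,m_j)$. The morphism
$$\Phi_\lambda:P_\lambda\to|M|,\qquad (F_j)\mapsto\bigoplus_jO_{H_j}(F_j)^{m_j},$$
is $W_\lambda$-invariant. Call its image $C_\lambda$.

**Proposition 3.1.** *The morphism $P_\lambda/W_\lambda\to C_\lambda$ is the normalisation. The general point of $C_\lambda$ has label $\lambda$, and $\dim C_\lambda=\sum_je_0(S_j)$.*

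*Proof.* The morphism $\Phi_\lambda$ is projective, and it has finite fibres by Lemma 2.5. So it is finite. Consider the dense open set of $P_\lambda$ where $F_j\in P_{t_j}^\circ$ for all $j$ and the $O(F_j)$ are distinct. It maps onto the points with label $\lambda$, and by Lemma 2.8 its fibres are $W_\lambda$-orbits. Its complement has smaller dimension, so the general fibre of $\Phi_\lambda$ is a single orbit. Since $P_\lambda/W_\lambda$ is normal, the result follows. ∎

It remains to decide which of the $C_\lambda$ are maximal.

**Definition 3.2.** Let $E$ have label $\lambda$. Let $F_1,\dots,F_k$ be distinct irreducible $(H,c)$-bundles, for a single pair $(H,c)$, such that $\bigoplus_iO_H(F_i)$ is a direct summand of $E$. They form a *cycle* if either

1. $k\ge2$ and $\langle F_i,F_{i+1}\rangle<0$ for all $i$ modulo $k$, or
2. $k=1$ and $e(F_1)>e_0(S_j)$, where $F_1$ lies over $O(S_j)$.

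The label is *admissible* if there is no cycle, and $m_j=1$ whenever $e_0(S_j)>0$.

By Lemma 2.5, the possible $F_i$ are the finitely many bundles $\operatorname{Ind}(\gamma S_j\otimes V)$. Their types depend only on $t_j$, $\gamma$ and $V$. Admissibility is thus a finite numerical condition on $\lambda$, independent of $E$.

**Theorem 3.3.** *The irreducible components of $|M|$ are the $C_\lambda$ with $\lambda$ admissible, each occurring once. The normalisation of $|M|$ is*
$$\coprod_{\lambda\text{ admissible}}P_\lambda/W_\lambda\longrightarrow|M|.$$
*If $g_Y\ge2$, a label is admissible if and only if all $m_j$ equal $1$ and the pairs $(H_j,c_j)$ are maximal and pairwise non-conjugate.*

*Proof.* The $C_\lambda$ are irreducible and distinct, and they cover $|M|$. So each component is one of them.

Let $E$ have label $\lambda$. A *presentation* of $E$ is an isomorphism $E\cong\bigoplus_iO_{K_i}(B_i)$, where $B_i$ is a semisimple bundle for a pair with subgroup $K_i$. Let $u_i$ be the type of $B_i$. A presentation gives a finite morphism $\prod_iP_{u_i}\to|M|$ whose image is irreducible and contains $E$. Any $C_{\lambda'}$ through $E$ lies in such an image, as one sees by choosing a point of $\Phi_{\lambda'}^{-1}(E)$. Hence
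$$\dim_E|M|=\max\sum_i\dim P_{u_i}, \tag{3.4}$$
where the maximum is over all presentations.

Suppose $\lambda$ is admissible, and take any presentation. The local quiver of $B_i$ has no closed path through two different vertices, because such a path would contain a cycle. At a vertex lying over $O(S_j)$ there are exactly $e_0(S_j)$ loops. If $e_0(S_j)>0$, then $m_j=1$, so only one vertex among all these quivers lies over $O(S_j)$, and it has multiplicity one. The invariant rings are therefore generated by $\sum_je_0(S_j)$ elements in total. By (3.4), $\dim_E|M|\le\dim C_\lambda$, so $C_\lambda$ is a component.

Conversely, let $C_\lambda$ be a component, and choose $E$ of label $\lambda$ on no other component. Then $\dim_E|M|=\sum e_0(S_j)$. The presentation by the $S_j$, each repeated $m_j$ times, gives $\sum m_je_0(S_j)\le\sum e_0(S_j)$. This is the condition on the multiplicities.

Suppose there is a cycle $F_1,\dots,F_k$. Let $F_i$ lie over $O(S_{j(i)})$, and let $u$ be the type of $\bigoplus F_i$. We claim that
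$$\dim P_u>\sum_ie_0(S_{j(i)}).$$
For $k=1$ this is the definition. For $k\ge2$, the loops and one closed path through all vertices give $1+\sum e(F_i)$ algebraically independent invariants, and $e(F_i)\ge e_0(S_{j(i)})$ by Lemma 2.5. Now complete $\bigoplus F_i$ to a presentation by adding copies of the $S_j$. Then (3.4) gives $\dim_E|M|>\sum e_0(S_j)$, a contradiction. The statement on the normalisation follows from Proposition 3.1.

Finally let $g_Y\ge2$. By (2.3), all $e_0(S_j)$ are positive and all $\langle F,F'\rangle$ are negative. In particular, admissibility requires $m_j=1$ for all $j$. If $(H_j,c_j)$ is the restriction of a larger pair $(H,c)$, then $\operatorname{Ind}_{H_j}^HS_j$ is a cycle of length one, by Lemma 2.5. If two of the pairs are conjugate, they are equal by our choice of $\mathcal T$, and the two bundles form a cycle of length two.

Conversely, assume the stated conditions. Let $F$ be irreducible with $O_H(F)$ a summand of $E$. In the notation of Lemma 2.5 we have $m=1$, so $\Gamma_S\subseteq H$, $\dim V=1$ and $c|_{\Gamma_S}=c_S$. Maximality gives $(H,c)=(\Gamma_S,c_S)$, and so $e(F)=e_0(S)$. There is thus no cycle of length one. A longer cycle would involve two different indices $j$ with conjugate pairs. ∎

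Let $P(H,c)$ be the disjoint union of all the $P_t$ for the pair $(H,c)$, together with a point for the zero bundle. For $g_Y\ge2$, Theorem 3.3 and Lemma 2.7 give the product formula of the introduction.

**Corollary 3.5.** *Let $g_Y\ge2$. Stable bundles are dense in $|M(r,d)|$ for all $(r,d)$ if and only if $\Gamma$ has no subgroup $(\mathbb Z/p)^2$ with $p$ prime.*

*Proof.* A component meets the stable locus exactly when its label has one entry, with subgroup $\Gamma$. So density holds for all $(r,d)$ exactly when $(\Gamma,0)$ is the only maximal pair. This means that $H^2(H,\mathbb C^*)=0$ for every subgroup $H$, which fails for $H=(\mathbb Z/p)^2$. If there is no such subgroup, the Sylow subgroups of every $H$ are cyclic or generalised quaternion. Their Schur multipliers vanish, and hence so does that of $H$. ∎

For example, let $\Gamma=\mathbb Z/4\times\mathbb Z/2$ and $g_Y\ge2$. The non-zero class on $H=(\mathbb Z/2)^2$ does not extend to $\Gamma$. It gives components whose general point $S\oplus\gamma S$ admits no projective action of $\Gamma$.

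We now fix the determinant. Put $P_{\lambda,\Lambda}=\Phi_\lambda^{-1}(M_\Lambda)$. In parabolic terms, this subvariety is defined by requiring $\pi^*\bigotimes_j\operatorname{Nm}_{Y_{H_j}/Y}(\det\bar F_j)^{m_j}$ to be a line bundle determined by $\lambda$ and $\Lambda$.

**Proposition 3.6.** *The normalisation of $|M_\Lambda|$ is $\coprod P_{\lambda,\Lambda}/W_\lambda$, taken over admissible $\lambda$. The irreducible components of $|M_\Lambda|$ correspond to the connected components of this space.*

*Proof.* The fixed locus of $\Gamma$ in $\operatorname{Pic}^d(X)$ is smooth, with tangent space $H^1(Y,\mathcal O_Y)$. Its connected component $B$ through $\Lambda$ is thus $\Lambda\otimes\pi^*\operatorname{Jac}(Y)$. The map $\operatorname{Jac}(Y)\to B$, $L\mapsto\Lambda\otimes\pi^*L^r$, is finite étale.

Tensoring by $\pi^*L$ acts compatibly on $|M|$ and on $P_\lambda/W_\lambda$. The base change of the normalisation of $|M|$ along $\operatorname{Jac}(Y)\to B$ is therefore
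$$\Big(\coprod P_{\lambda,\Lambda}/W_\lambda\Big)\times\operatorname{Jac}(Y)\longrightarrow|M_\Lambda|\times\operatorname{Jac}(Y).$$
Normalisation commutes with étale base change and with products by a smooth variety. ∎

## 4. Geometric invariant theory and principal bundles

Let $G$ be a connected reductive group with Lie algebra $\mathfrak g$. Let $M_G$ be the moduli space of semistable $G$-bundles of a given topological type. It is the good moduli space of the smooth stack of such bundles ([19], [2]). Denote its fixed variety by $|M_G|$.

Choose a free orbit $\Gamma x_0\subset X$, and let $R$ classify semistable bundles trivialised over this orbit. Such objects have no non-trivial automorphisms. By [1, Proposition 3.3], $R$ is therefore a smooth scheme, affine over $M_G$. The group $\mathbf G=\prod_{\gamma\in\Gamma}G$ changes the trivialisations, and $M_G=R/\!/\mathbf G$. The action extends to $\tilde{\mathbf G}=\mathbf G\rtimes\Gamma$, with quotient $M_G/\Gamma$.

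Let $q\in R$ represent a polystable fixed point $E$. Its stabiliser $\tilde A$ in $\tilde{\mathbf G}$ is the group of all automorphisms of $E$ covering elements of $\Gamma$. It is an extension of $\Gamma$ by $A=\operatorname{Aut}E$, and we view $A$ as a subgroup of $G$ through the fibre at $x_0$. Put $T=H^1(X,\operatorname{ad}E)$. Luna's theorem [14], applied to $\tilde{\mathbf G}$, gives an $\tilde A$-stable slice $\mathcal S$ through $q$ and $\Gamma$-equivariant étale maps
$$M_G\longleftarrow\mathcal S/\!/A\longrightarrow T/\!/A. \tag{4.1}$$

Let $K\subseteq\tilde A$ be reductive, and write $N(K)$ and $Z(K)$ for its normaliser and centraliser in $\tilde{\mathbf G}$. We use three facts from [15] and [16].

- The group $N(K)/KZ(K)$ is finite.
- The morphism $R^K/\!/N(K)\to R/\!/\tilde{\mathbf G}$ is finite.
- A point of $R^K$ has closed $\tilde{\mathbf G}$-orbit if and only if it has closed $Z(K)$-orbit.

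Put $P(K)=R^K/\!/Z_{\mathbf G}(K)$. This is the moduli space of semistable $K$-equivariant bundles that agree equivariantly with $E$ over $\Gamma x_0$. It is normal, and finite over $M_G$. Since $\mathcal S^K$ is a slice for $Z_{\mathbf G}(K)$ in $R^K$, the germ of $P(K)\to M_G$ at $q$ is the germ at $0$ of
$$T^K/\!/Z_A(K)\longrightarrow T/\!/A. \tag{4.2}$$
This identification commutes with the normaliser of $K$ in $A$.

Let $P_E$ be the connected component of $P(\tilde A)$ through $q$, and $C_E\subseteq|M_G|$ its image. Let $W_E$ be the stabiliser of $P_E$ in the finite group $N_{\mathbf G}(\tilde A)/AZ_{\mathbf G}(\tilde A)$. Write $\operatorname{ad}E=(\operatorname{ad}E)^A\oplus\mathfrak n$, where $\mathfrak n$ is the sum of the non-trivial isotypic components for $A$, and put $N=H^1(X,\mathfrak n)$.

**Theorem 4.3.**

1. *Every irreducible component of $|M_G|$ has the form $C_E$, and $P_E/W_E\to C_E$ is the normalisation.*
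2. *The variety $C_E$ is a component if and only if, for every finite subgroup $K\subseteq\tilde A$ mapping onto $\Gamma$, all $Z_A(K)$-invariant polynomials on $N^K$ are constant.*
3. *If $g_Y\ge2$, this holds if and only if $\mathfrak g^{K\cap A}=\mathfrak g^A$ for every such $K$.*

*Proof.* (1) By the slice theorem, the stabilisers of all points over a neighbourhood of $E$ are conjugate to subgroups of $\tilde A$. Points of $R^{\tilde A}$ over this neighbourhood thus have stabiliser exactly $\tilde A$. Two points of $P_E$ with the same image there are represented by points $q',q''$ with the same closed $\mathbf G$-orbit. An element taking $q'$ to $q''$ normalises $\tilde A$, and so gives an element of $W_E$. Hence $P_E/W_E\to C_E$ is finite and birational, with normal source.

Given a component $C$, choose $E$ on $C$ and on no other component. Do this so that $\tilde A$ has least dimension, and then fewest connected components. Nearby fixed points come from points of $\mathcal S$ whose stabilisers lie in $\tilde A$, and so equal $\tilde A$. They therefore lie in $C_E$, and $C=C_E$.

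(2) By (4.1), the germ of $|M_G|$ at $E$ is $T^{\tilde A}\times(N/\!/A)^\Gamma$. By (4.2), the germ of $P_E$ maps onto $T^{\tilde A}\times\{0\}$. The second factor is a cone, so $C_E$ is a component exactly when this cone is a point.

A point of $N/\!/A$ is fixed exactly when the stabiliser in $\tilde A$ of a vector in the corresponding closed orbit maps onto $\Gamma$. This stabiliser has a finite subgroup meeting all its connected components [9, Lemme 5.11]. So $(N/\!/A)^\Gamma$ is the union of the images of the $N^K$. Each map $N^K/\!/Z_A(K)\to N/\!/A$ is finite by [15], which proves (2).

(3) The bundle $\mathfrak m=\mathfrak n^{K\cap A}$ is $\Gamma$-equivariant, with fibre $\mathfrak g^{K\cap A}/\mathfrak g^A$, and $N^K=H^1(\mathfrak m)^\Gamma$. All its direct summands have degree zero, since $\operatorname{ad}E$ is semistable. If $\mathfrak m=0$, then $N^K=0$. If $\mathfrak m\ne0$, we must show that the null cone of $N^K$ is a proper subset.

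A one-parameter subgroup of $Z_A(K)$ splits $\mathfrak m$ as $\mathfrak m_+\oplus\mathfrak m_0\oplus\mathfrak m_-$ according to the sign of the weights. By the Hilbert–Mumford criterion, the null cone is a finite union of sets $Z_A(K)^0\cdot H^1(\mathfrak m_+)^\Gamma$. The Lie algebra of $Z_A(K)$ is $H^0(\operatorname{ad}E)^K$, so $H^1(\mathfrak m_+)^\Gamma$ is preserved by a parabolic subgroup of codimension $h^0(\mathfrak m_-)^\Gamma$. By (2.3), each of these sets has codimension at least
$$h^1(\mathfrak m_0)^\Gamma+h^1(\mathfrak m_-)^\Gamma-h^0(\mathfrak m_-)^\Gamma\ \ge\ (g_Y-1)\operatorname{rk}(\mathfrak m_0\oplus\mathfrak m_-).$$
This is positive, because an invariant form on $\mathfrak g$ identifies $\mathfrak m_+$ with $\mathfrak m_-^*$. ∎

**Corollary 4.4.** *Let $G$ be simple and simply connected, let $\Gamma$ be cyclic of order $n$, and let $g_Y\ge2$. For a vertex of the extended Dynkin diagram with mark $k$, let $L\subseteq G$ be the semisimple subgroup of maximal rank obtained by deleting it. The automorphism groups of the general points of the components of $|M_G|$ are exactly the centres $Z(L)$ for which every prime dividing $k$ divides $n$.*

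*Proof.* Fix a generator of $\Gamma$. By Theorem 4.3, $C_E$ is a component exactly when $\mathfrak g^{u^n}=\mathfrak g^A$ for every lift $u\in\tilde A$ of finite order of this generator. Choose one such lift and put $h=u^n$. The group $L=Z_G(h)$ is connected by Steinberg's theorem. The automorphism $h$ reduces $E$ to $L$, and $u$ preserves this reduction. Hence $Z(L)\subseteq A$, and $Z(L)$ commutes with $u$.

The condition for $u$ says that $A=Z(L)$. The other lifts are then the $ua$ with $a\in Z(L)$ of finite order, and for them the condition reads $Z_G(ha^n)=L$. This forces $Z(L)$ to be finite. Otherwise some root is non-constant on $Z(L)^0$, and it takes the value $1$ on some $ha^n$.

So $h$ is conjugate to the exponential of a vertex of the alcove, with mark $k$, say. The group $Z(L)/Z(G)$ is cyclic of order $k$, generated by $h$. An element of $Z(L)$ has centraliser $L$ exactly when it generates this quotient. The condition is therefore that $1+n\mathbb Z$ consist of units modulo $k$, that is, that every prime dividing $k$ divide $n$.

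It remains to construct $E$ for given $(L,h)$. As in [3], we use the fundamental group $\Pi=\pi_1(X)\rtimes\mathbb Z$ of the mapping torus. It has a central element $z$ mapping to $n\in\mathbb Z$, and further generators $a_i,b_i$ $(1\le i\le g_Y)$ and $q_j$, with relations
$$q_j^{n_j}=z^{s_j},\qquad\prod[a_i,b_i]\prod q_j=z^s.$$
Map $\Pi$ to a compact form of $L$ as follows. Send $z$ to $h$, the $q_j$ to suitable roots of powers of $h$, and $a_1,b_1$ to topological generators. The last relation can then be solved for $a_2,b_2$, since every element of a compact connected semisimple group is a commutator. The subgroup $\pi_1(X)\langle z\rangle$ has finite index, so $\pi_1(X)$ has dense image. The resulting polystable bundle has $A=Z(L)$ and a lift $u$ with $u^n=h$. ∎

Every type other than A has a vertex with mark $2$. So for even $n$ there are components whose general point has non-central automorphisms.

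## 5. Normality of the components

We return to vector bundles. Until the final example $\Gamma$ is cyclic, and types refer to the pair $(\Gamma,0)$. We speak of $\Gamma$-bundles rather than $(\Gamma,0)$-bundles.

All classes $c_S$ now vanish, and every character of $\Gamma_S$ extends to $\Gamma$. By Lemma 2.5, each $O(S)$ underlies an irreducible $\Gamma$-bundle, unique up to twisting by $\hat\Gamma$, and all irreducible $\Gamma$-bundles arise in this way. Thus two semisimple $\Gamma$-bundles give the same point of $|M|$ exactly when their irreducible summands agree after reordering and twisting each one by a character.

**Lemma 5.1.** *Every component $C$ of $|M|$ is normalised by a direct sum morphism*
$$\nu:(P_{t_1}\times\dots\times P_{t_k})/\Sigma_{\mathbf t}\longrightarrow C,$$
*where $\Sigma_{\mathbf t}$ is the stabiliser of $\mathbf t=(t_1,\dots,t_k)$ in $D=\hat\Gamma^k\rtimes\mathfrak S_k$. If $g_Y\ge2$, then $k=1$.*

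*Proof.* Let $C=C_\lambda$. Take the types of the bundles $\operatorname{Ind}_{H_j}^\Gamma S_j$, each repeated $m_j$ times. Then $\Phi_\lambda$ factors through $\prod P_{t_i}$, whose image is irreducible and hence equal to $C$. The general fibre of this finite map consists of tuples of irreducible bundles, so it is a $\Sigma_{\mathbf t}$-orbit. The last statement follows from Theorem 3.3. ∎

In rank two, fixing the determinant equivariantly reduces $\hat\Gamma$ to its $2$-torsion subgroup. This is the involution used in [4].

**Theorem 5.2.** *Let $\Gamma$ be cyclic. An irreducible component of $|M|$ or of $|M_\Lambda|$ is normal if and only if its normalisation morphism is injective.*

We need a lemma on quiver invariants. Let a finite group $D$ act on the isomorphism classes of representations of a finite quiver $Q$. Assume that each element acts through an automorphism of the path algebra that permutes the vertices, and permutes the arrows up to non-zero scalars. Let $\alpha$ be a dimension vector with stabiliser $\Sigma\subseteq D$, and put $B=\mathbb C[\operatorname{Rep}(Q,\alpha)]^{\mathrm{GL}_\alpha}$. For a closed path $w$ of positive length, put $\overline{\operatorname{tr}}_w=\sum_{\eta\in D}\eta\operatorname{tr}_w$.

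**Lemma 5.3.** *Assume the following condition.*

$(*)$ *Let $\rho_1,\dots,\rho_l$ be simple representations, each with a non-zero arrow, and let $\eta_1,\dots,\eta_l\in D$. If $\sum\dim\rho_i\le\alpha$ and $\sum\dim\eta_i\rho_i\le\alpha$, then $\bigoplus\eta_i\rho_i\cong\sigma\bigoplus\rho_i$ for some $\sigma\in\Sigma$.*

*Then $B^\Sigma$ is generated by the functions $\overline{\operatorname{tr}}_w$.*

*Proof.* Let $B_l$ be the span of the products of at most $l$ traces. We show by induction on $l$ that $B_l^\Sigma$ lies in the subalgebra generated by the $\overline{\operatorname{tr}}_w$.

Say that $(w_1,\dots,w_l)$ *fits* if each vertex $v$ is visited by at most $\alpha_v$ of the paths. If it does not fit, then $\prod\operatorname{tr}_{w_i}\in B_{l-1}$. Indeed, antisymmetrisation on $\alpha_v+1$ tensor factors vanishes in dimension $\alpha_v$, and this expresses a product of $\alpha_v+1$ traces based at $v$ through products of fewer traces.

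Suppose that $(w_i)$ and $(\eta_iw_i)$ both fit. We claim that there is a $\sigma\in\Sigma$ with
$$\eta_i\operatorname{tr}_{w_i}=\sigma\operatorname{tr}_{w_i}\quad\text{for all }i.$$
Let $Q_i$ be the subquiver traversed by $w_i$. Let $\rho_i(x_i)$ be one-dimensional at the vertices of $Q_i$ and zero elsewhere, with an independent non-zero scalar on each arrow of $Q_i$. These representations are simple. By $(*)$, there are a $\sigma$ and a permutation $\theta$ such that
$$\eta_i\rho_i(x_i)\cong\sigma\rho_{\theta(i)}(x_{\theta(i)})$$
for all $i$ and a Zariski dense set of $(x_1,\dots,x_l)$. On the left, $\eta_i\operatorname{tr}_{w_i}$ is a non-constant monomial in $x_i$. Hence $\theta(i)=i$, and $\eta=\sigma^{-1}\eta_i$ fixes the class of the general $\rho_i(x_i)$.

Let $w$ be any closed path in $Q_i$, and write $\eta\operatorname{tr}_w=\kappa\operatorname{tr}_{\eta w}$ with $\kappa\in\mathbb C^*$. Evaluating on $\rho_i(x_i)$ shows that $\kappa=1$ and that $\eta w$ has the same arrows as $w$. If $Q_i$ is a single oriented circuit, it follows that $\eta w_i=w_i$ up to rotation.

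Otherwise, given a simple oriented circuit in $Q_i$, choose a simple path that leaves it at a vertex $v$ and meets it again only at the end. This path completes to a second simple circuit. Since $\eta$ preserves both circuits, it fixes $v$, and hence every arrow of the first circuit. So $\eta$ fixes all arrows of $Q_i$, and again $\eta w_i=w_i$. This proves the claim.

Now let $(w_i)$ fit, and let $\operatorname{Av}$ denote averaging over $\Sigma$. Expanding the product and averaging gives
$$\prod_i\overline{\operatorname{tr}}_{w_i}\equiv b\cdot\operatorname{Av}\Big(\prod_i\operatorname{tr}_{w_i}\Big)\pmod{B_{l-1}^\Sigma},$$
where $b\ge1$ is the number of tuples $(\eta_i)$ for which $(\eta_iw_i)$ fits. This completes the induction. ∎

*Proof of Theorem 5.2.* A finite, injective, unramified morphism is a closed immersion. It therefore suffices to show that $\nu$ is unramified at every point near which it is injective. By the product decomposition in the proof of Proposition 3.6, this local statement also covers $|M_\Lambda|$.

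Let $(F_1,\dots,F_k)$ represent such a point, and put $E=\bigoplus F_j$. Let $Q_0$ be the local quiver whose vertices are all twists of the irreducible summands of $E$. A representation of $Q_0$ is the same as a pair $(F,\xi)$, where $F$ is a direct sum of vertices and $\xi\in\operatorname{Ext}^1(F,F)^\Gamma$.

A generator of $\hat\Gamma$ permutes the spaces of arrows, and its $|\Gamma|$-th power is a scalar on each of them. We may therefore choose bases of arrows that it permutes up to scalars. Let $Q$ be the disjoint union of $k$ copies of $Q_0$. Then $D$ acts as required for Lemma 5.3, and $(F_j)$ defines a dimension vector $\alpha$.

Apply (4.2) to $G=\mathrm{GL}_r$ and $K=(\mathbb C^*)^k\times\Gamma$. The elements of $\Sigma$ are induced by automorphisms of $E$ normalising $K$. So the germ of $\nu$ is that of
$$\nu_0:\operatorname{Spec}B^\Sigma\to T/\!/A,$$
which forms the direct sum of the $k$ pairs and forgets the $\Gamma$-action. This map commutes with scaling $\xi$. Being injective near $0$, it is injective.

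Given the data in $(*)$, complete $\bigoplus\rho_i$ and $\bigoplus\eta_i\rho_i$ to dimension $\alpha$ by adding representations whose arrows vanish. The two results have the same image under $\nu_0$, since $\eta_i$ does not change the underlying pair of $\rho_i$. They are therefore conjugate under $\Sigma$. Cancelling the added summands gives $(*)$.

Finally, for $(E,\xi)=\bigoplus_j(F_j,\xi_j)$ we have
$$\operatorname{Ind}_1^\Gamma(E,\xi)\cong\bigoplus_j\bigoplus_{\chi\in\hat\Gamma}(\chi F_j,\xi_j).$$
So $\overline{\operatorname{tr}}_w$ is a multiple of $\operatorname{tr}_w(\operatorname{Ind}_1^\Gamma(E,\xi))$, which is the restriction of an $A$-invariant polynomial in $\xi\in T$. By Lemma 5.3, $\nu_0$ is a closed immersion. ∎

**Corollary 5.4.** *Let $\Gamma$ be cyclic and $g_Y\ge2$. The component of $|M|$ given by the type $t$ is normal if and only if the equations*
$$t=\sum_{\chi\in\hat\Gamma}t_\chi=\sum_{\chi\in\hat\Gamma}\chi t_\chi$$
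*have no solution in types (possibly zero) with at least two non-zero terms.*

*Proof.* Given such a solution, choose stable $F_\chi$ of type $t_\chi$ with distinct underlying bundles. Then $\bigoplus F_\chi$ and $\bigoplus\chi F_\chi$ have the same image in $M$, but they do not differ by a single twist. Conversely, suppose two points of $P_t$ have the same image and do not differ by a single twist. Grouping their summands according to the twisting character gives a solution. ∎

**Example: the Klein four-group.** Theorem 5.2 fails for $\Gamma=(\mathbb Z/2)^2$. Let $g_Y\ge2$, and define an unramified cover by sending the standard generators $a_1,b_1$ of $\pi_1(Y)$ to a basis of $\Gamma$ and the others to zero. Take $r=3$ and $d=0$. Let $c$ be the non-zero class and $V$ its irreducible projective representation, of dimension two.

Let $t_1$ and $t_2$ be the types of $\mathcal O_X$ and $\mathcal O_X\otimes V$. By Theorem 3.3,
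$$\nu:P_{t_1}/\hat\Gamma\times P_{t_2}/\hat\Gamma\to|M|$$
is the normalisation of a component.

There is no $(\Gamma,c)$-bundle of rank one and degree zero. Its flat unitary connection would lift $\pi_1(Y)\to\Gamma$ to $\Gamma_c$, whereas the lifts of $a_1,b_1$ have commutator $-1$. By Lemma 2.5, a point $F\in P_{t_2}$ is therefore of one of three kinds:

- a stable bundle;
- a sum of two non-invariant line bundles exchanged by $\Gamma$;
- a bundle $L'\otimes V$, with $L'$ an invariant line bundle.

In each case, for $L\in P_{t_1}$, the bundle $L\oplus F$ determines $L$ and $F$ up to twisting. So $\nu$ is injective.

Now map $\operatorname{Jac}(Y)$ to the source of $\nu$ by $L\mapsto(\pi^*L^{-2},\pi^*L\otimes V)$. This is an immersion, because its first component is étale. Its composite with $\nu$ factors through $\operatorname{Sym}^3\operatorname{Jac}(X)$ by the map $\xi\mapsto(-2\xi,\xi,\xi)$, whose differential vanishes at the origin. Hence $\nu$ is not an immersion, and the component is not normal.

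## 6. The hyperelliptic involution in higher rank

Let $X$ be hyperelliptic of genus $g\ge2$, let $\Gamma$ be generated by the hyperelliptic involution $\iota$, and let $d=0$. A type of rank $r$ is a vector $p\in\{0,\dots,r\}^{2g+2}$ with even sum. Here $p_i$ is the multiplicity of the eigenvalue $-1$ at the $i$-th Weierstrass point. The sign character $\varepsilon$ replaces each $p_i$ by $r-p_i$. For $J\subseteq\{1,\dots,2g+2\}$, put
$$\delta_J(p)=\sum_{i\in J}(r-p_i)+\sum_{i\notin J}p_i.$$
We call $J$ even or odd according to its cardinality.

**Proposition 6.1.** *Let $r\ge2$. The irreducible components of $|M(r,0)|$ correspond to the types $p$, taken modulo $\varepsilon$, that satisfy both of the following conditions.*

1. *$\delta_J(p)\ge2r$ for every even $J$.*
2. *If $r>2$, then $p$ does not consist of four entries $r/2$ with all other entries in $\{0,r\}$.*

*The component of $p$ has dimension $1-r^2+\sum p_i(r-p_i)$. Its normalisation is $P_p/\langle\varepsilon\rangle$ if all $p_i$ equal $r/2$, and $P_p$ otherwise. It lies in $M_{\mathcal O}$ exactly when all $p_i$ have the same parity.*

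*Proof.* For $\Gamma$-bundles of ranks $s,s'$ and types $p,p'$, formula (2.3) gives
$$\langle F,F'\rangle=ss'-\tfrac12\sum_i\big(p_i(s'-p'_i)+(s-p_i)p'_i\big).$$
This form is symmetric, and $\langle F,F'\rangle+\langle F,\varepsilon F'\rangle=ss'(1-g)<0$. Any two invariant stable summands of a fixed point can thus be linearised so that $\langle F,F'\rangle<0$. They then either form a cycle, or are isomorphic with $e_0>0$.

If $S\not\cong\iota S$, then
$$e(S\oplus\iota S)=e_0(S)+h^1(\mathcal Hom(S,\iota S))>e_0(S).$$
So $S\oplus\iota S$ is a cycle, and such bundles do not fill their $P_p$. By Theorem 3.3, the components correspond to the types, modulo $\varepsilon$, that contain an irreducible bundle.

The $\Gamma$-bundles of rank one are indexed by the even sets $J$. Call them $L_J$. We have $\langle F,L_J\rangle=r-\frac12\delta_J(p)$. An irreducible $F$ of rank at least two has no non-zero invariant map to $L_J$, so (1) is necessary.

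Assume (1). Then $\delta_J(p)\ge r$ for odd $J$, since adding or removing one element changes $\delta_J$ by at most $r$. We first show that $P_p$ contains a sum of line bundles.

Choose a $0$–$1$ matrix with $r$ rows and column sums $p_i$, with as few odd rows as possible. The number of odd rows is even. Exchanging two unequal entries in a column changes the parity of both rows, so all odd rows are equal. Suppose there are some, equal to the indicator of $J$. If an even row differed from $J$ in three or more places, one exchange with an odd row would produce a minimal matrix with two different odd rows. So each even row differs from $J$ in exactly one place. Then $\delta_J(p)<r$, a contradiction. Hence all rows are even, and $P_p$ contains some $\bigoplus L_J^{\alpha_J}$.

Its local quiver has no loops, and has $\frac12|J\triangle J'|-1$ arrows in each direction between $J$ and $J'$. We apply [13, Theorem 4]. If a quiver is strongly connected and is not an oriented circuit, a simple representation of dimension $\alpha$ exists provided the Euler form of $\alpha$ with each vertex, in both orders, is non-positive. For an oriented circuit, one exists only when all multiplicities equal $1$. The inequalities follow from (1), and they imply that each vertex has a neighbour.

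Suppose the quiver is disconnected. Split its vertices into two parts with no arrows between them. Then $|J\triangle J'|=2$ for $J,J'$ in different parts, and each part contains two sets whose symmetric difference has four elements. After renumbering and taking symmetric differences with a fixed even set, the first part contains $\emptyset$ and $\{1,2,3,4\}$. The second part then consists of two-element subsets of $\{1,2,3,4\}$, including two complementary ones. Thus all vertices are subsets of $\{1,2,3,4\}$.

The same normal form holds if the quiver is an oriented circuit, because by symmetry it then has two vertices. In this normal form only complementary subsets are joined, by one arrow each way. The inequalities force complementary subsets to have equal multiplicities. So $p$ has four entries $r/2$ and all others in $\{0,r\}$.

Conversely, such a type contains $(L_J\oplus L_{J'})^{r/2}$ with $|J\triangle J'|=4$, whose quiver is an oriented circuit. It therefore contains irreducible bundles exactly when $r=2$. This proves the classification. The dimension is $e(F)$, and the normalisation is given by Theorem 3.3. Finally, $\det F=L_J$ with $J=\{i:p_i\text{ odd}\}$, and the underlying bundle of $L_J$ is trivial exactly when $J$ or its complement is empty. ∎

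For $g=2$ and $r=3$, the variety $|M_{\mathcal O}|$ consists of one fourfold and six surfaces.

For $r=2$ and trivial determinant, only $p=(1,\dots,1)$ occurs; this case is also studied in [12]. The reducible points of $P_p$ are the bundles $L_J\oplus\varepsilon L_J$, so the normalisation is injective. By Theorem 5.2, $|M_{\mathcal O}|\cong P_p/\langle\varepsilon\rangle$ is irreducible and normal, of dimension $2g-1$. In particular, the subvarieties listed as separate components in Section 5 of the arXiv version of [4] all lie in a single component.
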